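\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RB}{\bar{\mathbb{R}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dl}{\mathrm{dl}}

\title{Computing Bottleneck Distance for Interval Decomposable Persistence Modules by Widest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interleaving distance between multi-parameter persistence modules is NP-hard to compute, which makes its upper bound, the bottleneck distance, a natural substitute. Dey and Xin showed that the bottleneck distance between $n$-parameter interval decomposable modules can be computed in polynomial time. We give a short proof of their theorem. It rests on a formula that expresses the interleaving distance between two interval modules through widest paths in two graphs on the corners of the intervals. The formula is the same for every $n$ and follows directly from the definition of an interleaving. It also saves a logarithmic factor in the computation of these distances.
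\end{abstract}

\section{Introduction}

Comparing two persistence modules is a basic step in topological data analysis. With one parameter, the isometry theorem~\cite{Les} identifies the interleaving distance $d_I$ with the bottleneck distance $d_B$, and $d_B$ is found by bipartite matching~\cite{EH}. With more parameters, $d_I\le d_B$ still holds, but reverse bounds need restrictions on the summands~\cite{BL,Bj}. Computing $d_I$ is NP-hard even for $2$-parameter interval decomposable modules~\cite{BBK}.

Dey and Xin~\cite{DX18,DX} proved that $d_B$ remains computable in polynomial time for interval decomposable modules. The difficulty is to find $d_I$ for two intervals with $t$ vertices, which they do in $O(t\log t)$ time for $n=2$ and in $O(t^2\log t)$ time for $n>2$. Their proof has three stages. A criterion for $d_I\le\delta$ is stated in terms of diagonal slices and of the components of intersections of shifted intervals. A perturbation analysis of these components then places $d_I$ in a finite candidate set. Finally, a binary search intersects the shifted intervals at each probe. Since then, their description of morphisms has been extended to general posets~\cite{ANSZ}, and a closed formula has been found for two rectangles~\cite{BLP}. We know of no other proof for general intervals.

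Our proof replaces the three stages by one statement about a graph. Join a minimal corner $a$ of one interval to a maximal corner $q$ of the other when $a+\delta\le q$. An interleaving map must be nonzero at some corners, must vanish at others, and is nonzero at both ends of an edge or at neither. We show that a path from the first kind of corner to the second is the only obstruction to a $\delta$-interleaving. Each condition on such a path compares $\delta$ with a fixed number, so $d_I$ is given by a widest path. The argument needs no slices, polytope intersections, perturbations or search over $\delta$. The criterion and the candidate sets of~\cite{DX} are not used, but we recover them in Appendix~\ref{app:dx}. The separate lower bound on $d_I$ in~\cite{DX}, the dimension distance, is not discussed here.

The idea of making an interleaving map nonzero on a whole component when the triangles force it is due to Dey and Xin. Morphisms from an upset module to a downset module were described by connected components in Miller's work~\cite{Mil}, and morphisms between interval modules were described through extremal points by Blanchette, Br\"ustle and Hanson~\cite{BBH}. What we add is the graph on the corners, whose weights do not depend on $\delta$, and the resulting formula. The only results we import are two classical graph algorithms (Fact~\ref{fact:alg}).

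\section{Persistence modules}\label{sec:mod}

Fix a field $\Bbbk$ and an integer $n\ge1$, and let $\RB=\R\cup\{\pm\infty\}$. We order $\RB^n$ coordinatewise. For real $\delta$, the point $x+\delta$ is obtained by adding $\delta$ to every coordinate of $x$, with $\pm\infty+\delta=\pm\infty$. We write $[x,y]=\{z: x\le z\le y\}$. The sets $\up X$ and $\dn X$ consist of the points lying above, respectively below, some point of $X$.

A \emph{persistence module} $M$ is a functor from $\R^n$ or $\RB^n$ to vector spaces over $\Bbbk$. Its spaces are $M_x$ and its maps are $\rho^M_{x\to y}$.

\begin{definition}[Interleaving]
For real $\delta\ge0$, a \emph{$\delta$-interleaving} of $M$ and $N$ consists of linear maps $\phi_x:M_x\to N_{x+\delta}$ and $\psi_x:N_x\to M_{x+\delta}$ such that, for all $x\le y$,
\[
\phi_y\,\rho^M_{x\to y}=\rho^N_{x+\delta\to y+\delta}\,\phi_x\quad\text{(squares)},\qquad
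\psi_{x+\delta}\,\phi_x=\rho^M_{x\to x+2\delta}\quad\text{(triangles)},
\]
and the same equations hold with $(M,\phi)$ and $(N,\psi)$ exchanged. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of the $\delta$ for which one exists.
\end{definition}

Composing with the maps $\rho$ turns a $\delta$-interleaving into a $\delta'$-interleaving for any $\delta'\ge\delta$.

\begin{definition}[Bottleneck distance]
Let $M$ and $N$ be finite direct sums of indecomposables. They are \emph{$\delta$-matched} if some summands of $M$ can be paired one-to-one with summands of $N$ so that paired summands are $\delta$-interleaved, and each unpaired summand is $\delta$-interleaved with $0$ (that is, all its maps $\rho_{x\to x+2\delta}$ vanish). The infimum of such $\delta$ is $d_B(M,N)$.
\end{definition}

\subsection{Interval decomposable modules}

An \emph{interval} is a set $I$ that contains $[x,y]$ whenever it contains $x$ and $y$, and in which any two points are linked by a finite sequence of points of $I$ with consecutive terms comparable. Its \emph{interval module} has the space $\Bbbk$ at points of $I$, the space $0$ elsewhere, and identity maps within $I$. The empty set gives the zero module. A direct sum of interval modules is \emph{interval decomposable}.

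\begin{definition}[Frame]
A \emph{frame} of an interval $I$ is a pair $(A,B)$ of subsets of $I$ with $I=\up A\cap\dn B$.
\end{definition}

Every interval has the frame $(I,I)$. As in~\cite{DX}, the input intervals are \emph{discretely presented}: each is a finite union of rectangles $[x,y]\subseteq\RB^n$ with $x_i<y_i$ for all $i$, and is given by its vertices. The minimal and the maximal points of such an interval are vertices, which we call its \emph{corners}. They form a finite frame. We work over $\RB^n$, so that corners at infinity are ordinary points. Distances do not change if we discard the points at infinity, or if we replace an interval by a discretely presented closure (Proposition~\ref{prop:conv} in Appendix~\ref{app:conv}).

The following is the theorem of Dey and Xin, with slightly better running times. Arithmetic operations and comparisons have unit cost, and $n$ is fixed.

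\begin{theorem}\label{thm:main}
Let $M$ and $N$ be given as direct sums of discretely presented interval modules, with $m$ summands and $t$ vertices in total.
\begin{enumerate}
\item[(i)] If $M$ and $N$ are interval modules, $d_I(M,N)$ can be computed in $O(t^2)$ time. For $n=2$ it can be computed in $O(t\log t)$ time, and in $O(t)$ time once the corners are sorted.
\item[(ii)] The distance $d_B(M,N)$ can be computed in $O(t^2+m^{5/2}\log m)$ time.
\end{enumerate}
\end{theorem}

\section{Criterion for interleaving}\label{sec:crit}

Let $M$ and $N$ be interval modules whose intervals $I$ and $J$ have frames $(A,B)$ and $(P,Q)$. In this section the intervals and frames are arbitrary, and the index set may be $\R^n$ or $\RB^n$.

\begin{definition}[Corner graph]
For $\delta\ge0$, the graph $G_\delta(M,N)$ has node set $A\sqcup Q$, and an edge $aq$ whenever $a+\delta\le q$. A node may be long, blocked, both or neither:
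\[
\begin{array}{c|c|c}
\text{node}&\text{is \emph{long} if}&\text{is \emph{blocked} if}\\ \hline
a\in A& a+2\delta\in\dn B& a+\delta\notin\up P\\
q\in Q& q-2\delta\in\up P& q-\delta\notin\dn B
\end{array}
\]
An \emph{obstruction} is a path, possibly of a single node, from a long node to a blocked node. The graph $G_\delta(N,M)$, on $P\sqcup B$, is defined by exchanging the two frames.
\end{definition}

Note that $\phi_x\neq0$ is possible only when $x\in I$ and $x+\delta\in J$.

\begin{fact}\label{fact:nz}
Every $\delta$-interleaving $(\phi,\psi)$ of $M$ and $N$ has the following properties.
\begin{enumerate}
\item[(i)] If $x,x+2\delta\in I$, or if $x-\delta,x+\delta\in J$, then $\phi_x\ne0$.
\item[(ii)] If $x\le y$, $x\in I$ and $y+\delta\in J$, then $\phi_x\ne0$ if and only if $\phi_y\neq0$.
\end{enumerate}
\end{fact}

\begin{proof}
In (i), a triangle factors the identity of $\Bbbk$ through $\phi_x$. For (ii), use $\phi_y\rho^M_{x\to y}=\rho^N_{x+\delta\to y+\delta}\phi_x$. If $\phi_x\ne0$, then $x+\delta\in J$ and the right side is nonzero. If $\phi_y\ne0$, then $y\in I$ and the left side is nonzero.
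\end{proof}

\begin{theorem}\label{thm:crit}
The modules $M$ and $N$ are $\delta$-interleaved if and only if neither $G_\delta(M,N)$ nor $G_\delta(N,M)$ contains an obstruction.
\end{theorem}

\begin{proof}
$\Longrightarrow$ direction. To the nodes $a\in A$ and $q\in Q$ attach the points $\hat a=a$ and $\hat q=q-\delta$. By Fact~\ref{fact:nz}(i), $\phi_{\hat v}\ne0$ at every long node $v$. By Fact~\ref{fact:nz}(ii), this property passes along edges. At a blocked node it fails, because $\hat v\notin I$ or $\hat v+\delta\notin J$. So $G_\delta(M,N)$ has no obstruction, and by symmetry neither has $G_\delta(N,M)$.

\medskip
$\Longleftarrow$ direction. Let $W$ be the set of nodes of $G_\delta(M,N)$ that can be reached from a long node. None of them is blocked. Call $[a,q-\delta]$ the \emph{box} of the edge $aq$, and let $Z$ be the union of the boxes of the edges with ends in $W$. Then
\begin{equation}\label{eq:box}
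\text{the box of an edge lies in $Z$ if its ends are in $W$, and misses $Z$ otherwise.}
\end{equation}
Indeed, if the boxes of $aq$ and $a'q'$ meet, then $a\le q'-\delta$, so the edge $aq'$ connects the two edges.

Suppose $a\le z\le q-\delta$ with $a,q\in W$. Then $z\in I$ because $q-\delta\in\dn B$, and $z+\delta\in J$ because $a+\delta\in\up P$. We may therefore let $\phi_z$ be the identity for $z\in Z$ and zero for $z\notin Z$. Define $Z'$ and $\psi$ in the same way from $G_\delta(N,M)$. By symmetry, it suffices to check the squares of $\phi$ and the triangles of $M$.

\emph{Squares.} For $x\le y$, both composites map $M_x$ to $N_{y+\delta}$, so we may assume $x\in I$ and $y+\delta\in J$. Choose $a\in A$ and $q\in Q$ with $a\le x$ and $y+\delta\le q$. Then $aq$ is an edge whose box contains $x$ and $y$. By~\eqref{eq:box}, either both points lie in $Z$ and all four maps are identities, or neither does and both composites vanish.

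\emph{Triangles.} We may assume $x,x+2\delta\in I$. Choose $a\in A$ and $b\in B$ with $a\le x$ and $x+2\delta\le b$. Then $a$ is long in $G_\delta(M,N)$ and $b$ is long in $G_\delta(N,M)$. Neither is blocked, so there are $p\in P$ and $q\in Q$ with $p\le a+\delta$ and $b-\delta\le q$. Hence
\[
x\in[a,q-\delta]\qquad\text{and}\qquad x+\delta\in[p,b-\delta].
\]
These are boxes of edges with a long end. So $x\in Z$ and $x+\delta\in Z'$, and $\psi_{x+\delta}\phi_x$ is the identity, as required.
\end{proof}

\section{Algorithm to compute $d_I$}\label{sec:alg}

Now let the intervals be discretely presented, and let the frames consist of their corners. Put
\[
\lambda(x,y)=\min_i\,(y_i-x_i),
\]
where the difference of two equal infinities is taken to be $+\infty$. With this convention a difference $u-v$ is nondecreasing in $u$ and nonincreasing in $v$, and for every real $\delta$,
\begin{equation}\label{eq:lam}
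x+\delta\le y\iff\delta\le\lambda(x,y).
\end{equation}

\begin{definition}[Corner network]
For $a\in A$ and $q\in Q$, set (with $\max\emptyset=-\infty$)
\[
\begin{aligned}
r(a)&=\tfrac12\max_{b\in B}\lambda(a,b), &\qquad c(a)&=-\max_{p\in P}\lambda(p,a),\\
r(q)&=\tfrac12\max_{p\in P}\lambda(p,q), & c(q)&=-\max_{b\in B}\lambda(q,b).
\end{aligned}
\]
The undirected network $H(M,N)$ has node set $A\sqcup Q\sqcup\{\sigma,\tau\}$. It has an edge $aq$ of weight $\lambda(a,q)$ for all $a\in A$ and $q\in Q$. For every $v\in A\sqcup Q$, it has an edge $\sigma v$ of weight $r(v)$ and an edge $v\tau$ of weight $c(v)$. The \emph{width} of a path is the least weight on it, and $w(M,N)$ is the largest width of a path from $\sigma$ to $\tau$.
\end{definition}

\begin{theorem}\label{thm:formula}
$d_I(M,N)=\max\{0,\;w(M,N),\;w(N,M)\}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:lam}, $aq$ is an edge of $G_\delta(M,N)$ exactly when $\delta\le\lambda(a,q)$. Likewise, $v$ is long exactly when $\delta\le r(v)$, and blocked exactly when $\delta<c(v)$. So $G_\delta(M,N)$ has an obstruction if $\delta<w(M,N)$, and has none if $\delta>w(M,N)$. The same holds with $M$ and $N$ exchanged. Apply Theorem~\ref{thm:crit}.
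\end{proof}

In particular, $d_I(M,0)=\max_{a\in A}r(a)$.

\begin{example}
Let $I=[0,4]^2\cup([0,6]\times[0,1])$ and $J=[0,4]^2\cup([0,9]\times[0,1])$. In the two networks, the only node with $c>0$ is $q=(9,1)$. The widest path through it is $\sigma,(0,0),q,\tau$, with weights $2,1,3$. So $d_I(M,N)=1$, although on each diagonal line the two modules are at distance at most $1/2$.
\end{example}

\begin{fact}\label{fact:alg}
(i) In a connected undirected graph with $e$ weighted edges, the largest width of a path between two given nodes can be found in $O(e)$ time~\cite{Cam,Pun}.
(ii) A maximum matching in a bipartite graph with $O(m)$ nodes can be found in $O(m^{5/2})$ time~\cite{HK}.
\end{fact}

The bounds of~\cite{DX} do not even require (i). Sorting the weights and testing connectivity in a binary search takes $O(e\log e)$ time, which is enough for them.

\medskip
\noindent\textbf{Algorithm} \textsc{WidestPath} (input: the vertices of $I$ and $J$; output: $d_I(M,N)$)
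\begin{enumerate}
\item Select the minimal and the maximal vertices of each interval.
\item Build the networks $H(M,N)$ and $H(N,M)$.
\item Find $w(M,N)$ and $w(N,M)$ by Fact~\ref{fact:alg}(i), and return $\max\{0,w(M,N),w(N,M)\}$.
\end{enumerate}

Theorem~\ref{thm:formula} shows that the algorithm is correct. It remains to count operations.

\subsection{2-parameter modules}

In the plane, a linear number of edges suffices. Let $X=\{x^1,\dots,x^k\}$ and $Y=\{y^1,\dots,y^l\}$ be nonempty antichains in $\RB^2$, listed so that first coordinates increase and hence second coordinates decrease. Let $K(X,Y)$ be the complete bipartite graph on $X\sqcup Y$ with weights $\lambda(x,y)$.

\begin{proposition}\label{prop:tree}
In $O(k+l)$ time one can find a spanning tree of $K(X,Y)$ in which the ends of each edge $xy$ of $K(X,Y)$ are joined by a path of width at least $\lambda(x,y)$.
\end{proposition}

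\begin{proof}
If $k=1$ or $l=1$, take the whole graph. Otherwise let $\alpha=y^1_1-x^2_1$ and $\beta=y^2_2-x^1_2$.

Suppose $\alpha\ge\beta$, and let $j\ge2$. For $x\in\{x^1,x^2\}$ and $y\in\{y^1,y^j\}$ we have
\[
y_1-x_1\ge\alpha\ge\beta\ge y^j_2-x^1_2\qquad\text{and}\qquad y_2-x_2\ge y^j_2-x^1_2 .
\]
So the path $x^1,y^1,x^2,y^j$ has width at least $\lambda(x^1,y^j)$. It therefore suffices to attach $x^1$, by the edge $x^1y^1$, to a tree found recursively for $(X\setminus\{x^1\},Y)$.

Suppose $\alpha<\beta$, and let $i\ge2$. For $x\in\{x^1,x^i\}$ and $y\in\{y^1,y^2\}$ we have
\[
y_1-x_1\ge y^1_1-x^i_1\qquad\text{and}\qquad y_2-x_2\ge\beta>\alpha\ge y^1_1-x^i_1 .
\]
So the path $y^1,x^1,y^2,x^i$ has width at least $\lambda(x^i,y^1)$, and we attach $y^1$, by the same edge, to a tree for $(X,Y\setminus\{y^1\})$. In both cases one point is removed in constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $n=2$]
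Sorting the vertices and scanning them once in each direction gives the sorted antichains $A,B,P,Q$ in $O(t\log t)$ time. Each value of $r$ or $c$ is read from the largest weight at a node of $K(A,B)$, $K(P,Q)$, $K(P,A)$ or $K(Q,B)$. The tree of Proposition~\ref{prop:tree} has the same largest weight at every node, so all these values take $O(t)$ time. Replacing $K(A,Q)$ by its tree does not change $w(M,N)$, and leaves a network with $O(t)$ edges. Hence $w(M,N)$, and likewise $w(N,M)$, takes $O(t)$ time.
\end{proof}

\subsection{$n$-parameter modules}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:main}]
Let $I$ and $J$ have $t_I$ and $t_J$ vertices. Comparing all pairs of vertices of $I$ gives its corners and their values $r$ in $O(t_I^2)$ time, and these do not depend on $J$. The same applies to $J$. The remaining weights and the two widest paths take $O(t_It_J)$ time. This proves (i).

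For (ii), process each interval once and then each pair of summands. All the distances $d_I(M_i,N_j)$, $d_I(M_i,0)$ and $d_I(0,N_j)$ are obtained in $O(t^2)$ time in total. We finish as in the $1$-parameter case~\cite{EH}. Pad both lists of summands with zero modules to length $m$. By the definition of $d_B$,
\[
d_B(M,N)=\min_{\pi}\,\max_{1\le i\le m}d_I(M_i,N_{\pi(i)}),
\]
where $\pi$ ranges over the permutations of $\{1,\dots,m\}$. This is the least of the $m^2$ distances for which the pairs at that distance or less contain a perfect matching. Sorting and binary search find it with $O(\log m)$ uses of Fact~\ref{fact:alg}(ii).
\end{proof}

\section{Conclusions}

Two interval modules fail to be $\delta$-interleaved only when a path of corners leads from a place where an interleaving map must be nonzero to a place where it must vanish. This turns their distance into a widest path problem, and the theorem of Dey and Xin follows. The proof of Theorem~\ref{thm:crit} uses only that the shifts are order automorphisms that compose additively and move points upward, so it applies to any poset with such shifts. It would be interesting to know whether the quadratic bound for two intervals can be lowered when $n\ge3$.

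\appendix

\section{Details for Section~\ref{sec:mod}}\label{app:conv}

\begin{proposition}\label{prop:conv}
(i) Two discretely presented interval modules are $\delta$-interleaved over $\RB^n$ if and only if their restrictions to $\R^n$ are.
(ii) If $I\subseteq\R^n$ and its closure $\bar I$ are intervals, their modules are at distance $0$.
\end{proposition}

\begin{proof}
(i) An interleaving restricts to $\R^n$. Conversely, suppose that one is given over $\R^n$. For a corner $v$, let $v^R$ be the real point obtained by replacing $\pm\infty$ with $\pm R$. No minimal corner has a coordinate $+\infty$, and no maximal corner has a coordinate $-\infty$. So for large $R$ and $|s|\le2\delta$, the point $v^R+s$ lies in $I$, or in $J$, exactly when $v+s$ does. Also $a^R+\delta\le q^R$ for every edge $aq$, and likewise in the second graph. The first half of the proof of Theorem~\ref{thm:crit}, with $v^R$ in place of $v$, therefore excludes obstructions. The second half gives an interleaving over $\RB^n$.

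(ii) Use the frames $(I,I)$ and $(\bar I,\bar I)$, and let $\delta>0$. For each $x\in\bar I$, the box $[x-\delta,x+\delta]$ meets $I$. So no node is blocked, and Theorem~\ref{thm:crit} applies.
\end{proof}

\section{The criterion and candidate sets of Dey and Xin}\label{app:dx}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. We show that the two structural theorems behind the algorithm of~\cite{DX} also follow from the corner graph. The intervals are discretely presented.

Let $\delta^*$ be the supremum of the interleaving distances between the restrictions of $M$ and $N$ to the diagonals $\{x+s:s\in\R\}$. Put $J_\epsilon=\{x:x+\epsilon\in J\}$, and split $I\cap J_\epsilon$ into components under comparability. A component $C$ is \emph{valid} if every point of $I$ below a point of $C$ lies in $J_\epsilon$, and every point of $J_\epsilon$ above a point of $C$ lies in $I$. It is \emph{$\epsilon$-trivializable} if $x+2\epsilon\notin I$ and $x-\epsilon\notin J$ for all $x\in C$. This is the condition $d_{triv}(x)<\epsilon$ of~\cite{DX}.\footnote{The printed statement of the criterion in~\cite{DX} has the threshold $\delta$, while its proof uses $\epsilon$ (there called $\delta'$). We follow the proof. The reading $d_{triv}(x)<\delta$ fails for $I=[0,2]^2$, $J=[10,11]\times[9,13]$, $\delta=d_I=1$ and $\epsilon=10$.}

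\begin{corollary}
We have $d_I(M,N)\le\delta$ if and only if $\delta\ge\delta^*$ and, for every $\epsilon>\delta$, each component of $I\cap J_\epsilon$ is valid or $\epsilon$-trivializable, and the same holds with $I$ and $J$ exchanged.
\end{corollary}

\begin{proof}
$\Longrightarrow$ direction. Interleavings restrict to diagonals, so $\delta\ge\delta^*$. Take an $\epsilon$-interleaving and a component $C$ that is not $\epsilon$-trivializable. By Fact~\ref{fact:nz}(i), $\phi$ is nonzero at some point of $C$. By Fact~\ref{fact:nz}(ii), it is nonzero on all of $C$, and then at all the points named in the definition of validity. These points therefore lie in $I\cap J_\epsilon$.

$\Longleftarrow$ direction. Let $\epsilon>\delta$, and let $v$ be a long node of $G_\epsilon(M,N)$. Since $\epsilon>\delta^*$, Fact~\ref{fact:nz}(i) applies on the diagonal through $v$ and gives $\hat v\in I\cap J_\epsilon$. The component $C$ of $\hat v$ is not $\epsilon$-trivializable, so it is valid. By validity, if one end of an edge has its point in $C$, so does the other. No blocked node has its point in $C$. So there is no obstruction, and the same holds in $G_\epsilon(N,M)$. Apply Theorem~\ref{thm:crit}.
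\end{proof}

The lower boundary $L(I)$ consists of the points of $I$ with no point of $I$ strictly below them in every coordinate. The upper boundary $U(I)$ is defined dually. Let $\dl(x,Y)=\inf\{|s|:x+s\in Y\}$. The candidate set $\hat S$ consists of the numbers $\dl(x,Y)$ and their halves, where $x$ is a vertex of $I$ or $J$, and $Y$ is the hyperplane of a facet of $I$ or $J$, possibly at infinity. For $n=2$, the set $S$ is defined in the same way, with $Y\in\{L(I),U(I),L(J),U(J)\}$.

\begin{corollary}
The distance $d=d_I(M,N)$ lies in $\hat S$. If $n=2$, it lies in $S$.
\end{corollary}

\begin{proof}
Both sets contain $0$, so by Theorem~\ref{thm:formula} we may assume $d=w(M,N)>0$. Then $d$ is a weight of $H(M,N)$, and if $d=\infty$ it is a value of $r$. So $d$ or $2d$ equals $|y_i-x_i|$ for two corners $x,y$ with $x_i\ne y_i$. The hyperplane $Y=\{z:z_i=y_i\}$ contains a facet at $y$, and $\dl(x,Y)=|y_i-x_i|$. Hence $d\in\hat S$.

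Let $n=2$. Since $2r(a)=\dl(a,U(I))$ and $2r(q)=\dl(q,L(J))$, we may assume that $d$ is not a value of $r$, so $d$ is finite. Choose a real $\epsilon>d$ smaller than every weight that exceeds $d$. Let $W$ be the set of nodes reachable from long nodes in $G_\epsilon(M,N)$. An $\epsilon$-interleaving exists, so every $v\in W$ has $\hat v\in I\cap J_\epsilon$ and is not blocked. In particular $c(v)\le d$.

On a widest path, the node after $\sigma$ has $r>d$ and so lies in $W$. Consider the last node of the path in $W$. Replacing $(I,J)$ by $(-J,-I)$ if necessary, we may assume that it is some $a\in A$. From $c(a)\le d$ and $a+\epsilon\in J$ we get $a+d\in J$. The next edge of the path has weight at least $d$, hence exactly $d$ by the choice of $a$. If this edge is $a\tau$, then $d=c(a)=\dl(a,L(J))\in S$.

Otherwise the edge is $aq$ with $q\notin W$, and we may assume $q_2-a_2=d$. Some corner in $Q$ lies above $a+\epsilon$, and it precedes $q$ in the sorted order. So the immediate predecessor $q'$ of $q$ satisfies $\lambda(a,q')>d$, and $q'\in W$. The real point $z=(q'_1,q_2)$ satisfies $a+d\le z\le q$. It thus lies in $J$, and it is the vertex of $U(J)$ between $q'$ and $q$. Moreover $z-d\in I$, because $a\le z-d\le q'-d$ and $c(q')\le d$. A corner in $A$ strictly below $z-d$ in both coordinates would be adjacent to both $q'$ and $q$ in $G_\epsilon(M,N)$, contradicting $q\notin W$. Hence $z-d\in L(I)$, and $d=\dl(z,L(I))\in S$.
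\end{proof}

\end{document}
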